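\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}

\title{Goldbach primes have level of distribution $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for almost all even $N$, the Goldbach primes $\mathbb{P}\cap(N-\mathbb{P})$ have level of distribution $1/2$, with residue classes that may depend on both the modulus and $N$. The previous level was $1/6$, and any level above $1/2$ would extend the Bombieri--Vinogradov theorem. As an application, almost every multiple of $6$ is a sum of primes $p_1,p_2$ with $2p_1p_2+1\in\mathbb{P}_5$.
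\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{P}$ for the primes and $\mathbb{P}_k$ for the integers with at most $k$ prime factors, counted with multiplicity. For $(d,l(N-l))=1$ and $0\le y\le N$, put
\[
R_{d,l}(N,y)=\sum_{\substack{m\le y\\ m\equiv l \bmod d}}\Lambda(m)\Lambda(N-m)-\frac{\fS(N)}{\psi_N(d)}\,y,
\]
where $\Lambda(n)=0$ for $n\le0$,
\[
\fS(N)=\prod_p\Big(1+\frac{c_p(N)}{(p-1)^2}\Big),\qquad
\psi_N(d)=d\prod_{\substack{p\mid d\\ p\mid N}}\Big(1-\frac1p\Big)\prod_{\substack{p\mid d\\ p\nmid N}}\Big(1-\frac2p\Big),
\]
and $c_q$ is the Ramanujan sum.

Mikawa \cite{Mik} and Kawada \cite{Kaw} proved theorems of Bombieri--Vinogradov type for prime pairs, on average over $N\le X$, with moduli up to $X^{1/2}(\ln X)^{-B}$. In their results the class $l$ may depend on $d$ but not on $N$. To sieve a polynomial in both summands of $N=p_1+p_2$, one needs classes that vary with $N$, so the maximum over $l$ has to be taken inside the average over $N$. Halupczok \cite[Conjecture 1]{Hal} conjectured such an estimate, in the Bombieri--Vinogradov range and even in short intervals, and identified the minor arcs as the obstacle.

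Akeno \cite[Theorem 1.1]{Ake} proved a smoothed estimate of this kind for $d\le X^\theta$ with $\theta<1/6$. He also observed that the method of Maier and Pomerance \cite{MP} gives a small positive $\theta$. We obtain every $\theta<1/2$, and a little more.

\begin{thm}\label{T1}
Let $A>0$ and $k\ge0$. There is $B=B(A,k)>0$ such that, for $X\ge3$ and
\[ D=X^{1/2}\exp\big(-B(\ln\ln X)^2\big), \]
we have
\begin{equation}\label{main}
\sum_{N\le X}\sum_{d\le D}\tau(d)^k\max_{l:(d,l(N-l))=1}\ \sup_{y\le N}|R_{d,l}(N,y)|\ll_{A,k}\frac{X^2}{(\ln X)^A}.
\end{equation}
An empty maximum is understood to be $0$.
\end{thm}

Applying this with $2A$ in place of $A$, we see that the sum over $d$ is at most $X(\ln X)^{-A}$ for all but $O(X(\ln X)^{-A})$ integers $N\le X$. Partial summation then gives \cite[Theorem 1.1]{Ake} for all $\theta<1/2$.

The exponent $1/2$ cannot be raised without progress on the Elliott--Halberstam conjecture.

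\begin{prop}\label{EH}
Let $\theta<1$, and suppose that \eqref{main} holds with $D=X^\theta$ and $k=0$ for every $A$. Then, for every $A$,
\[
\sum_{d\le x^\theta}\max_{(l,d)=1}\Big|\sum_{\substack{n\le x\\ n\equiv l\bmod d}}\Lambda(n)-\frac{x}{\varphi(d)}\Big|\ll\frac{x}{(\ln x)^A}.
\]
\end{prop}

Our range falls short of $X^{1/2}(\ln X)^{-B}$ by a factor $(\ln X)^{O(\ln\ln X)}$, which comes from the divisor bound \eqref{K}. We do not treat the short intervals in Halupczok's conjecture.

Let $S(\alpha)=\sum_{n\le X}\Lambda(n)e(n\alpha)$. As in \cite[Lemma 3.12]{Ake}, Bessel's inequality reduces the minor arcs to integrals of $\sum_{b/d}|S(\alpha+b/d)S(\alpha)|^2$. Akeno bounds $\sum_{b/d}|S(\alpha+b/d)|^2$ for each $\alpha$. We use the arithmetic of both factors instead. Where both are below about $X^{3/4}$, a Fourier argument of the kind introduced by Bourgain \cite{Bou} suffices. Larger values occur at no more than about $X^{1/2}$ well-spaced points, and for these we prove a weighted large value estimate, Theorem \ref{LV}. Our major arcs depend on $d$, and they are narrow enough to be evaluated by the Bombieri--Vinogradov theorem alone.

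Theorem \ref{LV} rests on counting solutions of $n\alpha\approx n'\alpha' \pmod 1$ by the geometry of numbers. Maynard \cite{May} treated a bilinear sum over a sparse set of frequencies in this way, and the same relation is central in \cite{MRT}. The threshold $X^{3/4}$ also underlies the fourth moment bound of Li and Liu \cite{LL}, which assumes a zero-free half-plane. We need no such input.

Theorem \ref{T1} and Richert's weights \cite{Ric} give the following result. Akeno \cite[Theorem 1.3]{Ake} had $13$ in place of $5$.

\begin{thm}\label{T2}
Let $A>0$ and $X\ge3$. Apart from $O(X(\ln X)^{-A})$ exceptions, every multiple $N$ of $6$ in $(X/2,X]$ can be written as $p_1+p_2$ with $p_1,p_2$ prime and $2p_1p_2+1\in\mathbb{P}_5$.
\end{thm}

\subsection{Notation}
We may take $X$ to be a large integer, and we put $L=\ln X$. An exponent $O(1)$ is bounded by an absolute constant. Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$. For $y\le X$, put
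\[
S_y(\alpha)=\sum_{n\le y}\Lambda(n)e(n\alpha),\qquad
S_y(\alpha;d,l)=\sum_{\substack{n\le y\\ n\equiv l\bmod d}}\Lambda(n)e(n\alpha).
\]
By the large sieve we mean the bound
\[ \sum_{\alpha\in E}\Big|\sum_{n\le X}a_ne(n\alpha)\Big|^2\le2X\sum_{n\le X}|a_n|^2 \]
for $X^{-1}$-separated sets $E\subset\T$. For $S_y$, the right-hand side is $O(X^2L)$.

\section{Exponential sum estimate}

Define the \emph{height} of $\alpha\in\T$ by
\[ H(\alpha)=\min_{q\ge1}\max(q,X\|q\alpha\|), \]
and let $q(\alpha)$ be the least $q$ attaining the minimum. Dirichlet's theorem gives $H(\alpha)\le X^{1/2}$. If $q_0=q(\alpha)$ and $|q_0\alpha-a_0|=\|q_0\alpha\|$, then $(a_0,q_0)=1$ by minimality. Moreover, for integers $a$ and $q\ge1$,
\begin{equation}\label{unique}
\max(q,X|q\alpha-a|)<\tfrac12X^{1/2}\quad\Longrightarrow\quad a/q=a_0/q_0,
\end{equation}
because then $|aq_0-a_0q|\le q_0|q\alpha-a|+q|q_0\alpha-a_0|<1$.

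Given a parameter $Z\ge2$, let $\tau^*(n)$ count the divisors $r$ of $n$ with $\tau(r)\le Z$. Such an $r$ is a product of at most $\log_2Z$ prime powers, and at most $\log_2n$ prime powers divide $n$. Hence
\begin{equation}\label{K}
K:=\max_{n\le X}\tau^*(n)\le(1+\log_2X)^{\log_2Z}.
\end{equation}

\begin{thm}\label{LV}
Let $y\le X$, $Z\ge2$ and $\eta>0$. Let $E\subset\T$ be $X^{-1}$-separated, and put $\rho=|E|X^{-1/2}$. Suppose that $W:E\to[0,1]$ satisfies
\begin{equation}\label{hyp}
\tau^*(q)\sum_{\substack{\alpha\in E\\ q(\alpha)=q,\ H(\alpha)\le H}}W(\alpha)\le\eta H
\qquad\text{for all }H\ge q\ge1.
\end{equation}
Then
\[
\sum_{\alpha\in E}W(\alpha)|S_y(\alpha)|^2\ll X^2L^{O(1)}\big(\rho^{2/3}+\eta+Z^{-1}\big).
\]
\end{thm}

The sum in \eqref{hyp} has $O(H)$ terms. So the theorem improves on the large sieve for sets of somewhat fewer than $X^{1/2}$ points, unless the weight fills a substantial part of the arcs belonging to one denominator.

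We need three lemmas. The first is standard.

\begin{lem}\label{lattice}
Let $\mathcal B\subset\R^n$ be a symmetric convex body and $\Gamma$ a lattice. If $\mathcal B\cap\Gamma$ spans $\R^n$, then $|\mathcal B\cap\Gamma|\ll_n\operatorname{vol}(\mathcal B)/\det\Gamma$.
\end{lem}

\begin{proof}
The parallelepiped spanned by $n$ independent points of $\mathcal B\cap\Gamma$ lies in $n\mathcal B$ and contains a fundamental domain for $\Gamma$. The translates of this domain by the points of $\mathcal B\cap\Gamma$ are disjoint and lie in $(n+1)\mathcal B$.
\end{proof}

Call $E$ \emph{regular} if $0<\rho\le1$ and each of $q(\alpha)$, $H(\alpha)$ and $\tau^*(q(\alpha))$ varies by at most a factor $2$ on $E$. In the next two lemmas, $E$ and $W$ are as in Theorem \ref{LV}, $E$ is regular, and
\[ X^{1/3}\le V\le X^{1/2},\qquad U=X/V,\qquad \delta=1/(5U). \]
Let $\cN(\alpha,\alpha')$ be the number of pairs of positive integers $n,n'\le2V$ with $\tau(n),\tau(n')\le Z$ and $\|n\alpha-n'\alpha'\|\le\delta$.

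\begin{lem}\label{count}
For each $\alpha\in E$,
\[ \sum_{\alpha'\in E}W(\alpha')\cN(\alpha,\alpha')\ll V^2(\rho^{2/3}+\eta). \]
\end{lem}

\begin{proof}
Regard the points of $E$ as real numbers. Each counted pair determines a triple $(n,n',j)\in\Z^3$ with $|n\alpha-n'\alpha'-j|\le\delta$. We sort the $\alpha'$ by the dimension of the span of these triples, and abbreviate $\cN=\cN(\alpha,\alpha')$.

\smallskip
\emph{Dimension $3$.} The triples lie in a symmetric convex body of volume $32V^2\delta$. Lemma \ref{lattice} gives $\cN\ll V^2/U\le V^2X^{-1/2}$, so these $\alpha'$ contribute $O(V^2\rho)$.

\smallskip
\emph{Dimension $1$.} The triples are multiples $t(n_0,n_0',j_0)$ of a primitive vector, with $t,n_0,n_0'\ge1$. If $\cN\ge J$, some $t\ge J$ occurs, and so
\[ n_0,n_0'\le2V/J,\qquad \|n_0\alpha-n_0'\alpha'\|\le\delta/J. \]
For given $n_0,n_0'$, this confines $\alpha'$ to $n_0'$ arcs of length $2\delta/(Jn_0')$. These contain at most $n_0'+2X\delta/J\ll V/J$ points of $E$. Thus $\cN\ge J$ for only $O((V/J)^3)$ such $\alpha'$. Put $J_0=V|E|^{-1/3}$. Summing over $J=2^iJ_0$ with $i\ge0$, we bound the contribution by
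\[ \ll J_0|E|+V^3J_0^{-2}\ll V|E|^{2/3}\le V^2\rho^{2/3}, \]
where the last step uses $V\ge X^{1/3}$.

\smallskip
\emph{Dimension $2$.} The triples span a plane $an-a'n'=qj$, with integers $a,a',q$ satisfying $(a,a',q)=1$ and $q\ge0$.

Suppose that $q=0$. Then all the pairs are multiples $t(n_0,n_0')$ of one primitive pair. With $\gamma=n_0\alpha-n_0'\alpha'$, two independent triples satisfy $|t_i\gamma-j_i|\le\delta$ for $i=1,2$. This gives $1\le|t_1j_2-t_2j_1|\le4V\delta<1$, which is impossible.

So $q\ge1$, and the pairs $(n,n')$ span $\R^2$. They belong to the lattice $an\equiv a'n'\pmod q$, which has determinant $q$. With $\beta=\alpha-a/q$ and $\beta'=\alpha'-a'/q$, they lie in the region
\[ |n|,|n'|\le2V,\qquad |n\beta-n'\beta'|\le\delta, \]
whose area is $\ll V^2/\max(1,X|\beta|,X|\beta'|)$. By Lemma \ref{lattice},
\[ \cN\ll V^2/H^*,\qquad H^*=\max(q,X|q\alpha-a|,X|q\alpha'-a'|). \]
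The $\alpha'$ with $H^*\ge X^{1/2}/2$ contribute $O(V^2\rho)$.

For the others, \eqref{unique} shows that $a/q$ and $a'/q$ have reduced denominators $q_0=q(\alpha)$ and $q_0'=q(\alpha')$. Put $r=q_0/(q_0,q_0')$. Then $rq_0'=[q_0,q_0']$ divides $q$, so
\[ H^*\ge (q/q_0')H(\alpha')\ge rH(\alpha)/2. \]
A counted pair has $na/q-n'a'/q\in\Z$. Hence $q_0\mid nq_0'$, so $r\mid n$ and $\tau(r)\le Z$. There are therefore at most $\tau^*(q_0)$ possible values of $r$.

Given $r$, the number $q_0'\le2q_0$ is a multiple of $q_0/r$, so it has at most $2r$ values. Given $q_0'$, condition \eqref{hyp} and regularity bound the total weight of the $\alpha'$ by $4\eta H(\alpha)/\tau^*(q_0)$. These $\alpha'$ thus contribute
\[
\ll\sum_{\substack{r\mid q_0\\ \tau(r)\le Z}}r\cdot\frac{\eta H(\alpha)}{\tau^*(q_0)}\cdot\frac{V^2}{rH(\alpha)}=V^2\eta.\qedhere
\]
\end{proof}

\begin{lem}\label{II}
Let $|a_m|,|b_n|\le1$ and
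\[ \Phi(\alpha)=\sum_{m\le2U}\ \sum_{\substack{n\le2V\\ \tau(n)\le Z}}a_mb_ne(mn\alpha). \]
Then $\Sigma:=\sum_{\alpha\in E}W(\alpha)|\Phi(\alpha)|^2\ll X^2(\rho^{2/3}+\eta)$.
\end{lem}

\begin{proof}
Let $\phi(x)=(\sin\pi x/\pi x)^2$. Then $\phi(\delta m)\gg1$ for $1\le m\le2U$, and Poisson summation gives
\[ \sum_{m\in\Z}\phi(\delta m)e(m\vartheta)=\delta^{-1}\max(0,1-\|\vartheta\|/\delta). \]
Expand one factor $\Phi(\alpha)$ in $\Sigma$ and apply the Cauchy--Schwarz inequality in $m$. This yields
\begin{align*}
\Sigma^2&\ll U\sum_{m\in\Z}\phi(\delta m)\Big|\sum_{\alpha\in E}\sum_{\substack{n\le2V\\ \tau(n)\le Z}}W(\alpha)\overline{\Phi(\alpha)}\,b_ne(mn\alpha)\Big|^2\\
&\ll U^2\sum_{\alpha,\alpha'\in E}W(\alpha)W(\alpha')|\Phi(\alpha)\Phi(\alpha')|\,\cN(\alpha,\alpha').
\end{align*}
Now use $2|\Phi(\alpha)\Phi(\alpha')|\le|\Phi(\alpha)|^2+|\Phi(\alpha')|^2$, the symmetry of $\cN$, and Lemma \ref{count}. We obtain $\Sigma^2\ll U^2V^2(\rho^{2/3}+\eta)\Sigma$.
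\end{proof}

\begin{proof}[Proof of Theorem \ref{LV}]
For $\rho>1$ the large sieve suffices. Otherwise $E$ splits into $O(L^3)$ regular sets, and each inherits \eqref{hyp}. So we may assume that $E$ is regular.

With $Y=X^{1/3}$, Vaughan's identity reads
\[
\Lambda=\Lambda_{\le Y}+\mu_{\le Y}*\ln-(\mu_{\le Y}*\Lambda_{\le Y})*1+\mu_{>Y}*(\Lambda_{>Y}*1),
\]
where the subscripts restrict the support. The first three terms contribute
\begin{equation}\label{typeI}
\ll Y+L\sum_{m\le X^{2/3}}\min(X/m,\|m\alpha\|^{-1})
\end{equation}
to $S_y(\alpha)$. For a reduced fraction with $|\alpha-a/q|\le q^{-2}$, the last sum is $\ll(X/q+X^{2/3}+q)\ln(2Xq)$ by \cite[Lemma 2.2]{Vau}. Dirichlet's theorem supplies such a fraction with $q\le2X/H(\alpha)$ and $X\|q\alpha\|\le H(\alpha)/2$. The definition of the height then forces $q\ge H(\alpha)$. Hence \eqref{typeI} is $\ll L^2(X/H(\alpha)+X^{2/3})$.

Let $H_0$ be the largest height on $E$. Summing \eqref{hyp} over $q\le H_0$ gives $\sum_EW\le\eta H_0^2$. Therefore
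\[
\sum_{\alpha\in E}W(\alpha)\big(X/H(\alpha)+X^{2/3}\big)^2\ll\eta X^2+\rho X^{11/6},
\]
which is acceptable.

In the fourth term both factors are supported above $X^{1/3}$ and are $O(L)$. Divide them into dyadic ranges and call the variable with the shorter range $n$. We obtain $O(L^2)$ sums
\[ \sum_{\substack{m\le2U,\ n\le2V\\ mn\le y}}a_mb_ne(mn\alpha),\qquad a_m,b_n\ll L, \]
with $UV=X$ and $X^{1/3}\le V\le X^{1/2}$.

The terms with $\tau(n)>Z$ form a trigonometric polynomial whose $h$-th coefficient is $O(L^2\tau(h))$ and vanishes unless $h\le X$ and $\tau(h)>Z$. By the large sieve, they contribute
\[ \ll XL^4Z^{-1}\sum_{h\le X}\tau(h)^3\ll X^2L^{O(1)}Z^{-1}. \]
In the remaining terms we separate the variables. For $y\ge1$ there is a function $\omega$ with $\int_\R|\omega|\ll L$ such that, for positive integers $h$, the integral $\int_\R\omega(t)h^{it}\,dt$ is $1$ if $h\le y$ and $0$ otherwise \cite[Lemma 13.11]{IK}. Insert this with $h=mn$, and apply Minkowski's inequality and Lemma \ref{II}.
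\end{proof}

\section{Level of distribution}

Let $P\ge2$. Define $\fM_d$ to be the set of $\alpha\in\T$ lying within $P/X$ of a fraction $c/(dr)$ with $c\in\Z$ and $1\le r\le P$. Put $\fm_d=\T\setminus\fM_d$. Both sets are invariant under translation by $1/d$, and $\fm_d\subset\fm_{d'}$ whenever $d'\mid d$.

\subsection{Minor arcs}

Let $\cF\subset\T$ be the set of reduced fractions $b/d$ with $d\le D$ and $\tau(d)\le Z$. Recall $K$ from \eqref{K}.

\begin{prop}\label{minor}
Let $P,Z\ge2$ and $y_1,y_2\le X$. Suppose that $\xi:=KDX^{-1/2}\le1$. Then
\[
\cV:=\sum_{b/d\in\cF}\int_{\fm_d}|S_{y_1}(\alpha+b/d)S_{y_2}(\alpha)|^2\,d\alpha
\ll X^3L^{O(1)}\big(\xi^{2/5}+Z^{-1}+Z^2P^{-1/2}\big).
\]
\end{prop}

\begin{proof}
For $j\bmod X$, let $I_j=[j/X,(j+1)/X)$ and
\[ u_j=X^{-2}\sup_{I_j}|S_{y_1}|^2,\qquad v_j=X^{-2}\sup_{I_j}|S_{y_2}|^2. \]
The large sieve, applied to three families of non-adjacent intervals, gives $\sum_j(u_j+v_j)\ll L$. Put $Q=\xi^{3/5}X^{1/2}$. We split $\cV$ according to the indices $i,j$ for which $\alpha+b/d\in I_i$ and $\alpha\in I_j$.

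\smallskip
\emph{The part with $u_i,v_j\le1/Q$.} Let $u_i'=u_i$ if $u_i\le1/Q$ and $u_i'=0$ otherwise, and define $v_j'$ likewise. This part is at most
\[
X^3\sum_{i,j}u_i'v_j'\,\#\{b/d\in\cF:\|(i-j)/X-b/d\|\le1/X\}.
\]
The kernel $\sum_{|h|\le X/4}(1-4|h|/X)e(h\vartheta)$ is non-negative, and it is $\gg X$ for $\|\vartheta\|\le1/X$. So the last expression is
\begin{equation}\label{fourier}
\ll X^2\sum_{|h|\le X/4}|T(h)\hat u(h)\hat v(h)|,\qquad T(h)=\sum_{\substack{d\le D\\ \tau(d)\le Z}}c_d(h),
\end{equation}
where $\hat u(h)=\sum_iu_i'e(hi/X)$ and $\hat v(h)=\sum_jv_j'e(hj/X)$.

We have $T(0)\le D^2$ and $\hat u(0),\hat v(0)\ll L$. For $0<|h|\le X$, the bound $|c_d(h)|\le(d,h)$ gives
\[ |T(h)|\le\sum_{\substack{r\mid h\\ \tau(r)\le Z}}r\cdot\frac Dr\le DK. \]
By Parseval's identity, $\sum_{h\bmod X}|\hat u(h)|^2=X\sum_i(u_i')^2\ll XL/Q$, and the same holds for $\hat v$. Thus \eqref{fourier} is
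\[ \ll X^3L^2(D^2/X+DK/Q)\ll X^3L^2\xi^{2/5}. \]

\smallskip
\emph{The part with $u_i>1/Q$ or $v_j>1/Q$.} The substitution $\alpha\mapsto\alpha-b/d$ preserves $\fm_d$, and $\cF=-\cF$. So the two cases are symmetric, and we treat $v_j>1/Q$. Define
\[
W(\alpha)=\frac1{C_0X^2L}\sum_{\substack{b/d\in\cF\\ \alpha\in\fm_d}}|S_{y_1}(\alpha+b/d)|^2.
\]
Since $D^2\le X$, the large sieve gives $W\le1$ for a suitable absolute constant $C_0$. The part in question equals
\begin{equation}\label{large}
C_0X^2L\int_0^{1/X}\sum_{\alpha\in E_t}W(\alpha)|S_{y_2}(\alpha)|^2\,dt,
\qquad E_t=\{t+j/X:v_j>1/Q\}.
\end{equation}
Here $|E_t|\ll LQ=L\xi^{3/5}X^{1/2}$. We claim that \eqref{hyp} holds on $E_t$ with
\begin{equation}\label{eta}
\eta\ll L\xi^2+Z^2P^{-1/2}.
\end{equation}
Inserting Theorem \ref{LV} into \eqref{large} will then finish the proof.

Fix $H\ge q$. We may assume that $q\le X^{1/2}$, since otherwise the sum in \eqref{hyp} is empty. Let $n_i$ count the pairs $(\alpha,b/d)\in E_t\times\cF$ with
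\[ q(\alpha)=q,\qquad H(\alpha)\le H,\qquad \alpha\in\fm_d,\qquad \alpha+b/d\in I_i. \]
The sum in \eqref{hyp} is $\ll L^{-1}\sum_iu_in_i\ll\max_in_i$. In a pair counted by $n_i$, the fraction $b/d$ determines $\alpha$, and
\begin{equation}\label{arc}
\|qb/d-qi/X\|\le\|q\alpha\|+q/X\le2H/X.
\end{equation}

Put $s=(q,d)$ and $r=q/s$. The point $\alpha$ lies within $H/(qX)$ of a fraction with denominator $q$, and $q\mid dr$. If $H/s\le P$, then $r\le P$ and $H/q\le P$, so $\alpha\in\fM_d$. Consequently $s$ belongs to
\[ \mathcal S=\{s\mid q:\ \tau(s)\le Z,\ s<H/P\}. \]
For fixed $s$, the point $qb/d\in\T$ has reduced denominator $d/s\le D/s$. It determines $d$ and $b\bmod d/s$, so it arises from at most $s$ fractions $b/d$. Distinct points of this kind are $(s/D)^2$-separated. By \eqref{arc},
\[ n_i\le\sum_{s\in\mathcal S}\Big(s+\frac{4HD^2}{sX}\Big). \]

After multiplication by $\tau^*(q)\le K$, the second terms contribute $\ll HLKD^2/X\le HL\xi^2$. For the first terms, suppose that $\mathcal S$ is non-empty and let $s_0$ be its largest element. Then $\tau(q)\le\tau(s_0)\tau(q/s_0)\ll Z(H/s_0)^{1/4}$, and so
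\[
\tau^*(q)\sum_{s\in\mathcal S}s\le\tau(q)^2s_0\ll Z^2H(s_0/H)^{1/2}\le HZ^2P^{-1/2}.
\]
This proves \eqref{eta}.
\end{proof}

\subsection{Major arcs}

Comparing Euler factors shows that, if some $l$ satisfies $(d,l(N-l))=1$, then
\begin{equation}\label{sing}
\frac{\fS(N)}{\psi_N(d)}=\frac d{\varphi(d)^2}\prod_{p\nmid d}\Big(1+\frac{c_p(N)}{(p-1)^2}\Big)
=\frac d{\varphi(d)^2}\sum_{(r,d)=1}\frac{\mu(r)^2c_r(N)}{\varphi(r)^2}.
\end{equation}
This is $O(L/d)$ for $d,N\le X$. We also have
\begin{equation}\label{ram}
\sum_{N\le X}|c_r(N)|\le\sum_{N\le X}(r,N)\le X\tau(r).
\end{equation}

\begin{prop}\label{major}
Let $C\ge1$ be fixed, $P=L^C$, $y\le X$ and $D\le X^{1/2}\exp(-(\ln L)^2)$. Put
\[ M_{d,l}(N)=\int_{\fM_d}S_y(\alpha;d,l)S_X(\alpha)e(-N\alpha)\,d\alpha. \]
Then
\[
\sum_{N\le X}\sum_{d\le D}\max_{l:(d,l(N-l))=1}\Big|M_{d,l}(N)-\frac{\fS(N)}{\psi_N(d)}\min(y,N)\Big|\ll_CX^2LP^{-1/2}.
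\]
\end{prop}

\begin{proof}
The arcs of $\fM_d$ are disjoint, since $2dP^3<X$. Their centres are $c/(dr)+b/d$, where $1\le c\le r\le P$, $(c,r)=1$ and $b$ runs modulo $d$. Summing over $b$ first, we get
\begin{equation}\label{M}
M_{d,l}(N)=d\sum_{r\le P}\sum_{\substack{c\le r\\(c,r)=1}}\int_{|\beta|\le P/X}S_y(\alpha;d,l)S_X(\alpha;d,N-l)e(-N\alpha)\,d\beta,
\end{equation}
where $\alpha=c/(dr)+\beta$. Let
\[
\Delta(q)=\sup_{x\le X}\max_{(a,q)=1}\Big|\sum_{\substack{n\le x\\ n\equiv a\bmod q}}\Lambda(n)-\frac x{\varphi(q)}\Big|,
\qquad \nu_y(\beta)=\sum_{n\le y}e(n\beta).
\]
For $(l,d)=1$, splitting into classes modulo $dr$ and summing by parts gives
\[
S_y(\alpha;d,l)=\frac{G(l)}{\varphi(dr)}\nu_y(\beta)+O\big(P^2(\Delta(dr)+L^2)\big),
\qquad
G(l)=\sum_{\substack{a\bmod dr\\ a\equiv l\bmod d\\ (a,r)=1}}e\Big(\frac{ac}{dr}\Big).
\]
The left-hand side and the main term are both $O(XL/d)$. Using this approximation for both factors in \eqref{M} therefore costs $O(P^4L\sum_{r\le P}(\Delta(dr)+L^2))$. The Bombieri--Vinogradov theorem gives $\sum_{q\le DP}\Delta(q)\ll XL^{-A}$ for every $A$. So these errors sum to $O(X^2/P)$ over $N$ and $d$.

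If a prime $p$ divides both $d$ and $r$, the substitution $a\mapsto a+dr/p$ multiplies $G(l)$ by $e(c/p)\ne1$, so $G(l)=0$. If $(d,r)=1$, then $G(l)=\mu(r)e(cl\bar r/d)$, where $r\bar r\equiv1\pmod d$. In that case
\[ G(l)G(N-l)e(-cN/(dr))=\mu(r)^2e(-cN\bar d/r), \]
where $d\bar d\equiv1\pmod r$. The main term of \eqref{M} is thus
\[
\frac d{\varphi(d)^2}\sum_{\substack{r\le P\\(r,d)=1}}\frac{\mu(r)^2c_r(N)}{\varphi(r)^2}
\int_{|\beta|\le P/X}\nu_y(\beta)\nu_X(\beta)e(-N\beta)\,d\beta.
\]
Since $\nu_y(\beta)\ll\|\beta\|^{-1}$, the integral is $\min(y,N)+O(X/P)$. The result now follows from \eqref{sing}, \eqref{ram} and the bounds
\[
\sum_{d\le D}\frac d{\varphi(d)^2}\ll L,\qquad
\sum_{r\ge1}\frac{\tau(r)}{\varphi(r)^2}\ll1,\qquad
\sum_{r>P}\frac{\tau(r)}{\varphi(r)^2}\ll P^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Trivially $R_{d,l}(N,y)\ll XL^2/d$. As in \cite{Ake}, the Cauchy--Schwarz inequality and the bound $\sum_{d\le X}\tau(d)^{2k}/d\ll L^{O_k(1)}$ reduce the theorem to the case $k=0$.

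Moving $y$ by at most $XL^{-A-3}$ changes $R_{d,l}(N,y)$ by $O(XL^{-A-1}/d)$. So we may restrict the supremum to $O(L^{A+3})$ values of $y$. It therefore suffices to prove that, for every $A$, a suitable $B=B(A)$ and each $y\le X$,
\begin{equation}\label{fixed}
\sum_{N\le X}\sum_{d\le D}\max_{l:(d,l(N-l))=1}|R_{d,l}(N,\min(y,N))|\ll X^2L^{-A}.
\end{equation}

Let $C$ be large in terms of $A$, and take $Z=L^C$ and $P=L^{6C}$. By \eqref{K}, $K\le\exp(O(C(\ln L)^2))$. Choose $B\ge1$ so large that $\xi\le L^{-3C}$. The moduli with $\tau(d)>Z$ contribute
\[ \ll X^2L^2Z^{-1}\sum_{d\le D}\frac{\tau(d)}d\ll X^2L^{4-C} \]
to \eqref{fixed}. For the other moduli we write
\[
\sum_{\substack{m\le y\\ m\equiv l\bmod d}}\Lambda(m)\Lambda(N-m)=M_{d,l}(N)+\int_{\fm_d}S_y(\alpha;d,l)S_X(\alpha)e(-N\alpha)\,d\alpha.
\]
Proposition \ref{major} handles the first term.

Since $S_y(\alpha;d,l)=d^{-1}\sum_{b\bmod d}e(-bl/d)S_y(\alpha+b/d)$, the second term has modulus at most
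\[ \frac1d\sum_{b\bmod d}\Big|\int_{\fm_d}S_y(\alpha+b/d)S_X(\alpha)e(-N\alpha)\,d\alpha\Big|, \]
which does not depend on $l$. By the Cauchy--Schwarz and Bessel inequalities, its sum over $N\le X$ is at most
\[ \frac{X^{1/2}}d\sum_{b\bmod d}\Big(\int_{\fm_d}|S_y(\alpha+b/d)S_X(\alpha)|^2\,d\alpha\Big)^{1/2}. \]
Write $b/d=b'/d'$ in lowest terms. Then $b'/d'\in\cF$, and we may enlarge $\fm_d$ to $\fm_{d'}$. The sum of $1/d$ over the multiples $d\le D$ of $d'$ is $O(L/d')$. So the minor arcs contribute
\[
\ll X^{1/2}L\Big(\sum_{b'/d'\in\cF}\frac1{d'^2}\Big)^{1/2}\cV^{1/2}\ll X^{1/2}L^{3/2}\cV^{1/2}\ll X^2L^{O(1)-C/2},
\]
by Proposition \ref{minor} with $y_1=y$ and $y_2=X$. This proves \eqref{fixed}. \qed

\begin{rem}
The theorem also holds for $\Lambda(m)\Lambda(m+N)$, with $N,y\le X/2$ and $(d,l(l+N))=1$, and with the same main term. Replace $S_X(\alpha)e(-N\alpha)$ by its complex conjugate. The minor arc estimate is unchanged, and on the major arcs $G(N-l)$ becomes $\overline{G(l+N)}$.
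\end{rem}

\subsection{Proof of Proposition \ref{EH}}

Take $X=4x$, and let $d\le x^\theta$ and $(l,d)=1$. We sum $R_{d,l}(N,x)$ over the $N\in(2x,4x]$ with $(N-l,d)=1$. For each $m\le x$ with $m\equiv l\pmod d$, the prime number theorem shows that $\Lambda(N-m)$ sums to $2x+O(xL^{-A-2})$.

For the main term we use \eqref{sing}. The number of $N$ is $2x\varphi(d)/d+O(\tau(d))$. If $r>1$ and $(r,d)=1$, then $c_r$ has mean zero on every progression whose difference divides $d$. M\"obius inversion and \eqref{ram} then show that $c_r(N)$ sums to $O(\tau(d)\tau(r)\min(r,x))$. Hence $\fS(N)/\psi_N(d)$ sums to $2x/\varphi(d)+O(\tau(d)L^{O(1)}/d)$. Altogether,
\[
\sum_NR_{d,l}(N,x)=2x\Big(\sum_{\substack{m\le x\\ m\equiv l\bmod d}}\Lambda(m)-\frac x{\varphi(d)}\Big)
+O\Big(\frac{x^2L^{-A-1}+x\tau(d)L^{O(1)}}d\Big).
\]
Take the maximum over $l$, sum over $d$, and apply the hypothesis. \qed

\section{Sieve}

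We follow the plan of \cite[Section 4.2]{Ake} and use the linear sieve in the following form. It is due to Iwaniec \cite{Iwa}, with the dependence on $\kappa$ due to Bantle; see \cite[Lemma 4.1]{Ake}. Let $\Pi(z)=\prod_{p<z}p$.

\begin{lem}\label{LS}
Let $(a_n)$ be non-negative and finitely supported. Write $\sum_{d\mid n}a_n=xg(d)+r_d$, where $x>0$ and $g$ is multiplicative with $0\le g(p)<1$. Suppose that $\kappa\ge2$ and
\begin{equation}\label{dim}
\prod_{w\le p<w'}(1-g(p))^{-1}\le\frac{\ln w'}{\ln w}\Big(1+\frac\kappa{\ln w}\Big)\qquad(2\le w<w'\le z).
\end{equation}
Let $s=\ln D/\ln z\in[1/2,4]$, and put
\[ V(z)=\prod_{p<z}(1-g(p)),\qquad \mathcal R=\sum_{\substack{d\le D\\ d\mid\Pi(z)}}|r_d|. \]
Then, with some $\epsilon\ll\kappa^5(\ln z)^{-1/3}$,
\[
xV(z)(f(s)-\epsilon)-\mathcal R\le\sum_{(n,\Pi(z))=1}a_n\le xV(z)(F(s)+\epsilon)+\mathcal R.
\]
Here $F(s)=2e^\gamma/s$ for $s\le3$, and $f(s)=2e^\gamma\ln(s-1)/s$ for $2\le s\le4$.
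\end{lem}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $N\in(X/2,X]$ with $6\mid N$. Put
\[ a_n=\sum_{m:\,2m(N-m)+1=n}\Lambda(m)\Lambda(N-m),\qquad x=\fS(N)N\gg X. \]
The sequence is supported on $n\le X^2$. For squarefree $d$, let $g(d)$ be the number of roots of $2l(N-l)+1\equiv0\pmod d$, divided by $\psi_N(d)$. Every root satisfies $(d,l(N-l))=1$.

For odd $p$ the congruence is $(2l-N)^2\equiv N^2+2$, which has $1+\chi_p$ roots, where $\chi_p=\big(\frac{N^2+2}p\big)$. Thus $g(2)=g(3)=0$, while for $p\ge5$ we have $g(p)\le2/(p-2)$ and $g(p)=(1+\chi_p)/p+O(p^{-2})$. By Theorem \ref{T1} with $k=1$, there is $D=X^{1/2-o(1)}$, with $D\le X^{1/2}$, such that
\begin{equation}\label{rem}
\sum_{d\le D}\mu(d)^2|r_d|\ll XL^{-10}
\end{equation}
outside a set of $O(XL^{-A})$ values of $N$.

Next we check \eqref{dim}. For odd $p$, the symbol $\chi_p$ sums to $-1$ as $N$ runs modulo $p$. Hence $\sum_{N\le X}\chi_p\chi_{p'}=X/(pp')+O(pp')$ for distinct odd primes, and
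\[
\sum_{N\le X}\Big|\sum_{t\le p<2t}\frac{\chi_p}p\Big|^2\ll\frac Xt+t^2\ll XL^{-A-5}
\qquad(L^{A+5}\le t\le X^{2/5}).
\]
After removing $O(XL^{-A})$ more values of $N$, the inner sum is at most $L^{-2}$ in modulus for every power of two $t$ in this range. Incomplete dyadic intervals can be estimated trivially, so
\begin{equation}\label{mertens}
\sum_{w\le p<w'}g(p)=\ln\frac{\ln w'}{\ln w}+O\Big(\frac1{\ln w}\Big)\qquad(L^{A+5}\le w<w'\le X^{2/5}).
\end{equation}
For smaller primes we use $g(p)\le2/(p-2)$. This gives \eqref{dim} with $\kappa\ll_A\ln L$, and also $V(z)\gg L^{-2}$.

Take $z=X^{1/8}$ and $z_1=X^{2/5}$, and consider
\[
\Sigma=\sum_{(n,\Pi(z))=1}a_n\bigg(1-\sum_{\substack{p\mid n\\ p<z_1}}\Big(1-\frac{\ln p}{\ln z_1}\Big)\bigg).
\]
Apply the lower bound of Lemma \ref{LS} to $(a_n)$ with level $D$. For each prime $z\le p<z_1$, apply the upper bound to $(a_{pn})$ with level $D/p$. By \eqref{rem} and \eqref{mertens},
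\[
\Sigma\ge\frac{e^\gamma}2xV(z)\Big(\ln3-\int_{1/8}^{2/5}\frac{1-5t/2}{t(1-2t)}\,dt-o(1)\Big)-O(XL^{-10}).
\]
The integral equals $\ln\frac{16}5-\frac14\ln\frac{15}4<0.84$, and $\ln3>1$. So $\Sigma\gg XL^{-2}$.

The weight attached to $a_n$ is at most $1$. Terms in which $m$ or $N-m$ is a proper prime power therefore contribute at most $O(X^{1/2}L^2)$. If $p^2\mid n$ with $z\le p<z_1$ and $p\nmid N^2+2$, then $m$ lies in one of at most two classes modulo $p^2$. Only $O(1)$ primes $p\ge z$ divide $N^2+2$, and for these $m$ lies in one class modulo $p$. So the $n$ divisible by such a square contribute at most $O(X^{7/8}L^2)$.

Hence there are primes with $p_1+p_2=N$ such that $n=2p_1p_2+1$ has positive weight and no repeated prime factor below $z_1$. The number $\Omega(n)$ of its prime factors satisfies
\[
\Omega(n)-\frac{\ln n}{\ln z_1}\le\sum_{\substack{p\mid n\\ p<z_1}}\Big(1-\frac{\ln p}{\ln z_1}\Big)<1.
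\]
Since $n\le X^2=z_1^5$, we conclude that $\Omega(n)\le5$.
\end{proof}

\end{document}
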